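# About the simplifying assumption: minimax estimation and testing for arbitrary copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplifying assumption states that the copula of two random variables given a covariate does not depend on the value of that covariate. We determine, up to logarithmic factors, the minimax rates for estimating this copula and for testing the assumption, in Cramér–von Mises distance. The conditional laws are $s$-Hölder in a $p$-dimensional covariate, with $0<s\le 1$. The margins are unknown and the copula is arbitrary. When the support of the covariate is connected, the estimation rate is $n^{-s/(s+p)}$ and the separation rate is $\max\{n^{-s/(s+p)},n^{-2s/(4s+p)}\}$. Unknown margins therefore slow down testing exactly when $s<p/2$. Without connectedness, both rates become $n^{-s/(2s+p)}$, and testing the assumption is as hard as estimating the whole conditional copula.

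## 1. Introduction

The dependence between two random variables $X_1$ and $X_2$ given a covariate $Z\in[0,1]^p$ is described by their conditional copula $C_z$. It is defined by
$$H(x_1,x_2|z):=\mathbb P(X_1\le x_1,X_2\le x_2\,|\,Z=z)=C_z\big(F_1(x_1|z),F_2(x_2|z)\big),$$
where $F_1$ and $F_2$ are the conditional margins. The *simplifying assumption* says that $C_z$ equals a single copula $C$ for all $z$. Most vine copula models rely on it; see Nagler (2025). If $\mu$ denotes the law of $Z$, the departure from this assumption is measured by
$$D:=\Big(\int\|C_z-\bar C\|^2\,d\mu(z)\Big)^{1/2},\qquad \bar C:=\int C_z\,d\mu(z),$$
where $\|\cdot\|$ is the norm of $L^2([0,1]^2)$. This is the population version of the Cramér–von Mises statistic of Derumigny and Fermanian (2017); see also Derumigny (2025).

Given an i.i.d. sample $(X_{i,1},X_{i,2},Z_i)$, $i=1,\dots,n$, two questions arise. How well can $C$ be estimated when the assumption holds? And how small a value of $D$ can be detected?

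On the first question, Hobæk Haff and Segers (2015) conjectured the rate $n^{-1/2}$, and Gijbels et al. (2015) obtained a slower nonparametric rate. Portier and Segers (2018) proved the conjecture for a scalar covariate, margins with more than three derivatives, and a twice differentiable copula.

On the second question, tests were proposed by Acar et al. (2013), Gijbels et al. (2017), Derumigny and Fermanian (2017) and Kurz and Spanhel (2022), among others. The Kendall's regression of Derumigny and Fermanian (2018) gives a test that avoids estimating the margins, but it only sees variations of the conditional Kendall's tau. For conditional independence, where the null copula is known, Neykov et al. (2021) found minimax separation rates under smoothness in $z$. Some such restriction is needed, since otherwise no valid test has nontrivial power (Shah and Peters, 2020). To our knowledge, no minimax separation rate is known for the simplifying assumption, and no minimax estimation rate is known without smoothness of the copula.

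We answer both questions under the following assumptions. Fix $0<s\le1$. We write $|\cdot|$ for the maximum norm on $\mathbb R^p$ and $B(z,r)$ for its closed balls.

**Assumption 1.1.** The conditional law is given by a *model* $M=(F_1,F_2,(C_z))$. This means that the $F_k(\cdot|z)$ are continuous distribution functions, the $C_z$ are copulas and, for all $z,z'\in[0,1]^p$,
$$\|F_k(\cdot|z)-F_k(\cdot|z')\|_\infty\le|z-z'|^s\quad(k=1,2),\qquad \|C_z-C_{z'}\|_\infty\le|z-z'|^s .$$
A model is *simplified* if $C_z$ does not depend on $z$.

**Assumption 1.2.** The design $\mu$, whose support is denoted by $\mathcal Z$, is *regular*: $\Gamma^{-1}r^p\le\mu(B(z,r))\le\Gamma r^p$ for all $z\in\mathcal Z$ and $0<r\le1$. Here $\Gamma$ is a fixed constant, large enough in terms of $p$.

The margins and the copulas need not have densities. A design density bounded above and below on the cube gives a regular design with connected support. Up to powers of $\log n$, we obtain the following minimax rates.

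| | Estimation of $C$ | Detection of $D>0$ |
|---|---|---|
| Regular designs with connected support | $n^{-s/(s+p)}$ | $\max\{n^{-s/(s+p)},\,n^{-2s/(4s+p)}\}$ |
| All regular designs | $n^{-s/(2s+p)}$ | $n^{-s/(2s+p)}$ |

For comparison, the classical rates with known margins are $n^{-1/2}$ and $n^{-2s/(4s+p)}$; see Ingster and Suslina (2003) for the latter. The margins themselves can only be estimated at the rate $n^{-s/(2s+p)}$. An arbitrary copula is merely Lipschitz, so one might expect this error to pass to the copula in full. The second line of the table shows that this can happen, and the first line shows that it does not happen on a connected support.

Our estimator fits the margins and the copula together, at all scales. Set $L:=\log n$ and $X_i:=(X_{i,1},X_{i,2})$, and let $P_M(\cdot|z)$ be the conditional law under $M$. We call $M$ *compatible* with the data if
$$\Big|\Big(\sum_{i:Z_i\in B}\mathbf 1\{X_i\in R\}\Big)^{1/2}-\Big(\sum_{i:Z_i\in B}P_M(R|Z_i)\Big)^{1/2}\Big|\le L \tag{1}$$
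for all products of intervals $B\subset\mathbb R^p$ and $R\subset\mathbb R^2$. Multiscale constraints of this kind were used in regression by Davies and Kovac (2001). The set of simplified models is separable for the uniform distance, and we fix a dense sequence in it.

> **Algorithm 1.** Return the first compatible element $\hat M=(\hat F_1,\hat F_2,\hat C)$ of this sequence. If there is none, declare a failure and set $\hat C(u,v)=uv$.

Section 2 gives bounds on $\hat C$ that hold with high probability. Section 3 builds a test on this fit, and Section 4 shows that both procedures are optimal. The proofs are gathered in the appendices.

**Remark 1.** The exponent $s/(s+p)$ is familiar from classes of sets with Hölder boundaries (Dudley, 1974; Mammen and Tsybakov, 1999). Such entropy arguments control the fluctuations of the empirical measure over estimated quantile regions. They do not control the bias caused by using the wrong regions, which is the main difficulty here.

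**Remark 2.** Throughout, $n$ is larger than a threshold that depends only on $(s,p,\Gamma)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $(s,p,\Gamma)$ as well.

## 2. Finite-distance bounds on $\hat C$

Define
$$\varepsilon:=(L^2/n)^{s/(s+p)},\qquad \delta:=(L^2/n)^{s/(2s+p)} .$$

**Theorem 3 (Estimation).** *Suppose that the true model is simplified and the design is regular. With probability at least $1-1/n$, Algorithm 1 does not fail and*

*(i) $\|\hat C-C\|_\infty\lesssim\delta$;*

*(ii) if $\mathcal Z$ is connected, $\|\hat C-C\|\lesssim\varepsilon L^2$.*

This theorem is proved in Section A.3. For a scalar covariate and Lipschitz margins, it gives the parametric rate up to logarithms, for every copula.

Part (ii) rests on a deterministic property of compatible models. Let $Q_k(\cdot|z)$ be the quantile function of $F_k(\cdot|z)$, with $Q_k(0|z)=-\infty$ and $Q_k(1|z)=+\infty$. For two models $M^0$ and $M^1$, put
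$$t_k(u,z):=F_k^1\big(Q_k^0(u|z)\,\big|\,z\big)-u .$$
Let $J(u)$ be the smallest closed interval containing all the values $u+t_1(u,z)$, $z\in\mathcal Z$. Write $\mathbb H:=L^2([0,1])$. A map with values in $\mathbb H$ is *$a$-flat* on an interval if it stays within distance $a$ of an affine map on that interval.

**Proposition 4.** *Let the design be regular with connected support. With probability at least $1-1/n$, the following holds for all compatible simplified models $M^0,M^1$ and all $u\in[0,1]$: the map $y\mapsto C^1(y,\cdot)$ is $O(\varepsilon L^2)$-flat on $J(u)$.*

Thus two compatible models can disagree about a margin only over ranges where the copula is nearly affine. On such ranges, the errors in the margin cancel after averaging over $z$.

The idea of the proof is as follows. If the copula bends somewhere in $J(u)$, a suitable linear tilt of it has a local maximum there. Local maxima can be recognized from the data at every $z$. All the values $u+t_1(u,z)$ correspond to the same level $u$ of $M^0$, so all of them must be near local maxima. By connectedness they essentially fill $J(u)$, and this rules out the bend.

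## 3. A test of the simplifying assumption

To lighten notation, assume that $2n$ observations are available. Algorithm 1 is run on the first $n$ of them.

The usual expansion of the empirical copula involves the partial derivatives of $C$ (Segers, 2012), which may be very irregular here. We replace them by slopes computed at a scale chosen from $\hat C$. The choice uses a dyadic stopping rule, of the kind common in the study of Lipschitz graphs (Jones, 1990).

Set $\lambda:=\varepsilon L^3$. For a dyadic interval $I\subset[0,1)$, let $3I$ be the concentric interval of triple length. Call $I$ *good* if $u\mapsto\hat C(u,\cdot)$ is $\lambda$-flat on $3I\cap[0,1]$. All short intervals are good, so the maximal good intervals form a finite partition of $[0,1)$. If $u$ belongs to the maximal good interval $[a,b)$, put
$$g_1(u,v):=\frac{\hat C(b,v)-\hat C(a,v)}{b-a}.$$
Define $g_2$ in the same way, with the two coordinates exchanged. Both functions take values in $[0,1]$.

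For $n<i\le2n$, put $I_{i,k}(u):=\mathbf 1\{X_{i,k}\le\hat Q_k(u|Z_i)\}$ and
$$\Psi_i(u,v):=I_{i,1}(u)I_{i,2}(v)-\hat C(u,v)-g_1(u,v)\{I_{i,1}(u)-u\}-g_2(u,v)\{I_{i,2}(v)-v\}.$$
Divide $[0,1]^p$ into cubes $V$ of side $h$, where $1/h$ is the integer part of $\min\{\varepsilon^{-1/s},n^{2/(4s+p)}\}$. The test statistic is
$$T_n:=\frac1{n(n-1)h^p}\sum_V\ \sum_{\substack{n<i\ne j\le 2n\\ Z_i,Z_j\in V}}\ \int_{[0,1]^2}\Psi_i\Psi_j .$$

> **Algorithm 2.** Reject the simplifying assumption if Algorithm 1 fails or if $T_n>h^{2s}L^7$.

Set $\rho_n:=\max\{n^{-s/(s+p)},n^{-2s/(4s+p)}\}$.

**Theorem 5 (Testing).** *(i) Uniformly over regular designs with connected support, the rejection probability of Algorithm 2 tends to $0$ uniformly over simplified models, and to $1$ uniformly over models with $D\ge L^6\rho_n$.*

*(ii) Over all regular designs, the test that rejects exactly when Algorithm 1 fails has the same properties, for $D\ge Ln^{-s/(2s+p)}$.*

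The proof is given in Appendix B. Neither test uses any knowledge of $\mu$ or $\Gamma$.

## 4. Optimality of the rates

The *risk of a test at separation $\rho$* is its largest rejection probability over simplified models, plus its largest acceptance probability over models with $D\ge\rho$.

**Theorem 6 (Lower bounds).** *The following statements hold even if the design is known.*

*(i) Under the uniform design on $[0,1]^p$, every estimator $\tilde C$ satisfies*
$$\sup_{M\ \text{simplified}}\mathbb P\big(\|\tilde C-C\|\ge L^{-8}n^{-s/(s+p)}\big)\ge1/2-o(1).$$

*(ii) There is a sequence of regular designs with connected supports under which every test has risk at least $1-o(1)$ at separation $L^{-8}\rho_n$.*

*(iii) There is a sequence of regular designs under which both conclusions hold with the larger value $L^{-8}n^{-s/(2s+p)}$.*

This theorem is proved in Appendix C. Together with Theorems 3 and 5, it establishes the table of Section 1. In particular, part (i) shows that the parametric rate cannot hold uniformly over copulas when $s<p$.

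The models used in the proof have marginal and copula densities between $1/2$ and $3/2$, so assuming bounded densities would not help. Their copulas carry a wave of high frequency, whose phase is confounded with small shifts of the first margin.

**Remark 7.** In part (ii), the uniform design suffices if $p=1$ or $s\ge p/2$. Otherwise, our design is uniform on two blocks joined by a thin corridor. For the uniform design on the cube with $p\ge2$, the same proof gives the lower bound $L^{-8}n^{-2s/(p+s+2)}$. This is slower than the known-margins rate when $s<2/3$. We do not know the exact testing rate for that particular design.

**Remark 8.** The procedures use the value of $s$, and the powers of $L$ have not been optimized. Algorithm 1 shows what is statistically attainable, but we do not claim that it can be run efficiently. The case $s>1$ is not treated.

## A. Proofs of the finite-distance results

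Put $\kappa:=s/(2s+p)\le1/3$ and $\eta:=\varepsilon L^2$. We will use
$$L^2/n=\varepsilon^{1+p/s},\qquad\delta=\varepsilon^{1-\kappa},\qquad\delta^{3/2}\le\varepsilon .$$
Let $\mu_n$ be the empirical law of $Z_1,\dots,Z_n$.

### A.1 Technical lemmas

**Lemma 9.** *With probability at least $1-1/n$, the true model satisfies (1) with $L/2$ in place of $L$, and $\mu_n(B(z,r))\asymp r^p$ for all $z\in\mathcal Z$ and $\varepsilon^{1/s}\le r\le1$.*

*Proof.* Let $N$ be a sum of independent Bernoulli variables, with mean $E$. If $|\sqrt N-\sqrt E|>t$, then $|N-E|>t\max(\sqrt E,t)$. By Bernstein's inequality, this has probability at most $2e^{-ct^2}$ for a universal $c>0$.

Condition on the design. The boxes $B$ cut out at most $(n+1)^{2p}$ sets of indices. For each such set, divide each axis of $\mathbb R^2$ into at most $n$ intervals, so that every corresponding strip has expected count at most one. Any rectangle then lies between two grid rectangles whose expected counts differ by at most $4$. A union bound with $t=L/4$ over these polynomially many grid rectangles proves the first claim.

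Since $\mu$ has a bounded density, the same argument gives $|\sqrt{n\mu_n(B)}-\sqrt{n\mu(B)}|\le L$ for all boxes $B$. The second claim follows, because $nr^p\ge L^2/\varepsilon$. $\square$

The rest of this appendix is deterministic. We work on the event of Lemma 9, with two compatible models $M^0$ and $M^1$. Their conditional laws are $P^0$ and $P^1$. Every statement remains true if the two models, or the two coordinates, are exchanged. By (1),
$$\Big|\sum_{Z_i\in B}(P^1-P^0)(R|Z_i)\Big|\le4L\Big(\sum_{Z_i\in B}P^0(R|Z_i)\Big)^{1/2}+4L^2. \tag{2}$$
By Assumption 1.1, $z\mapsto P^j(R|z)$ is $s$-Hölder with constant $12$, for every rectangle $R$.

For $z\in\mathcal Z$ and $\varepsilon\le\sigma\le1$, let $\mathbb A_{z,\sigma}[f]$ be the average of the $f(Z_i)$ over $Z_i\in B(z,\sigma^{1/s})$. The number of terms is of order $n\sigma^{p/s}$. For $\sigma=1$, this is the average over the whole sample, denoted by $\mathbb A[f]$.

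**Lemma 10.** *For every $z\in\mathcal Z$ and every rectangle $R$,*
$$|P^1(R|z)-P^0(R|z)|\lesssim\varepsilon\big(1+P^0(R|z)/\varepsilon\big)^\kappa .$$
*In particular, this difference is $O(\delta)$, and it is at most $P^0(R|z)/100+O(\varepsilon)$.*

*Proof.* Put $w:=P^0(R|z)$. Apply (2) to $B(z,\sigma^{1/s})$ and use the Hölder property. The difference is at most a constant times
$$\sigma+\big\{(w+\sigma)\,\varepsilon\,(\varepsilon/\sigma)^{p/s}\big\}^{1/2}+\varepsilon .$$
Choose $\sigma=\varepsilon(1+w/\varepsilon)^\kappa$ and note that $1-\kappa p/s=2\kappa$. $\square$

A *surface* for coordinate $k$ is a function $q(z)=Q^j_k(u|z)$, where $j\in\{0,1\}$ and $u\in[0,1]$. The interval between $q(z)$ and $q(z')$ has mass at most $|z-z'|^s$ under $F_k^j(\cdot|z)$. By Lemma 10, for $z,z'\in\mathcal Z$ and in either model $l$,
$$|F_k^l(q(z)|z)-F_k^l(q(z')|z)|\lesssim|z-z'|^s+\varepsilon. \tag{3}$$
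Hence, for $z,z'\in\mathcal Z$, we have $t_k(0,z)=t_k(1,z)=0$, $|t_k(u,z)|\lesssim\delta$, and
$$|t_k(u,z)-t_k(u',z)|\le|u-u'|/100+O(\varepsilon), \tag{4}$$
$$|t_k(u,z)-t_k(u,z')|\lesssim|z-z'|^s+\varepsilon. \tag{5}$$

For surfaces $q_1$ and $q_2$ of the two coordinates, put $\Delta_{q_1,q_2}(z):=(H^1-H^0)(q_1(z),q_2(z)|z)$.

**Lemma 11.** *Let $z_0\in\mathcal Z$ and $\varepsilon\le\sigma\le1$. Let $q_1,\tilde q_1$ be surfaces for the first coordinate, and let $q_2$ be a surface for the second. Assume that the interval between $q_1(z_0)$ and $\tilde q_1(z_0)$ has mass $O(\sigma)$ under $F_1^0(\cdot|z_0)$. Then*
$$\big|\mathbb A_{z_0,\sigma}[\Delta_{q_1,q_2}-\Delta_{\tilde q_1,q_2}]\big|\lesssim\varepsilon L .$$
*In particular, $|\mathbb A[\Delta_{q_1,q_2}]|\lesssim\varepsilon L$ for all surfaces, and $|\mathbb A[t_k(u,\cdot)]|\lesssim\varepsilon L$.*

*Proof.* Put $\sigma_j:=2^{-js}\sigma$, and let $j_*\lesssim L$ be the last index with $\sigma_j\ge\varepsilon$. At level $j\le j_*$, divide $B(z_0,\sigma^{1/s})$ into $2^{jp}$ equal cubes. In each cube that contains design points, choose one of them as a representative. At level $0$, use $z_0$. Let $\Delta^{(j)}$ be defined like $\Delta_{q_1,q_2}$, with $q_1$ and $q_2$ frozen on each cube at their values at the representative. By (3), $|\Delta^{(j_*)}-\Delta_{q_1,q_2}|\lesssim\varepsilon$ at the design points.

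On a cube of level $j\ge1$, the difference $\Delta^{(j)}-\Delta^{(j-1)}$ is a signed sum of two terms $(P^1-P^0)(R|\cdot)$. The rectangles $R$ are fixed on the cube, and they have conditional probability $O(\sigma_j)$ by (3). Apply (2) to each cube and sum, using the Cauchy–Schwarz inequality. Since $2^{jp}L^2/(n\sigma^{p/s})=\varepsilon(\varepsilon/\sigma_j)^{p/s}$ and $p\ge s$, we obtain
$$\big|\mathbb A_{z_0,\sigma}[\Delta^{(j)}-\Delta^{(j-1)}]\big|\lesssim\big\{\sigma_j\,\varepsilon\,(\varepsilon/\sigma_j)^{p/s}\big\}^{1/2}+\varepsilon(\varepsilon/\sigma_j)^{p/s}\le2\varepsilon .$$
The same holds for the pair $(\tilde q_1,q_2)$. The two functions of level $0$ differ by one term $(P^1-P^0)(R|\cdot)$, where $R$ has probability $O(\sigma)$. The same bound with $j=0$ applies to it. Summing over the levels proves the first claim.

For the other claims, take $\sigma=1$ and $\tilde q_1=-\infty$, and then $q_2=+\infty$. $\square$

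We also need an elementary inequality. View a copula $C$ as a measure. For an interval $I$ and $b>0$, the function $v\mapsto C(I\times[v-b,v+b])$ is bounded by $|I|$, and its integral is at most $2b|I|$. Therefore
$$\big\|v\mapsto C(I\times[v-b,v+b])\big\|_{\mathbb H}\lesssim\delta^{3/2}\le\varepsilon\qquad\text{if }|I|,b\lesssim\delta. \tag{6}$$
Write $t_1=t_1(u,z)$ and $t_2=t_2(v,z)$. By (6), for every copula $C$ and every $z\in\mathcal Z$,
$$C(u+t_1,v+t_2)=C(u+t_1,v)+C(u,v+t_2)-C(u,v)+O(\varepsilon)\quad\text{in }L^2([0,1]^2). \tag{7}$$

### A.2 Proof of Proposition 4

Assume now that both models are simplified. The maps $G^j(y):=C^j(y,\cdot)\in\mathbb H$ are $1$-Lipschitz. For a unit vector $e\in\mathbb H$ and $g\in[-1,1]$, define
$$\psi^j(y):=\langle G^j(y),e\rangle-gy,\qquad d^j(y,r):=\max_{y'\in[0,1],\ |y'-y|\le r}\psi^j(y')-\psi^j(y).$$
The quantity $d^j(y,r)$ is nondecreasing in $r$, at most $2r$, and $4$-Lipschitz in $y$. It vanishes when $y$ maximizes $\psi^j$ within the radius $r$. The next lemma carries this property from one model to the other.

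**Lemma 12.** *Let $x\in[-\infty,\infty]$, $z_0\in\mathcal Z$ and $w^j:=F_1^j(x|z_0)$. For $0<r\lesssim\delta$,*
$$d^1(w^1,r)\le3\,d^0(w^0,2r)+O(\eta),$$
*uniformly in $e$ and $g$.*

*Proof.* We first show that, for a large constant $K$ and $K\varepsilon\le r\lesssim\delta$,
$$d^1(w^1,2r)-d^1(w^1,r)\le d^0(w^0,4r)-d^0(w^0,r/2)+O(\varepsilon L). \tag{8}$$
Let $a$ maximize $\psi^1$ within distance $2r$ of $w^1$, and let $b$ maximize $\psi^0$ within distance $r/2$ of $w^0$. Consider the surfaces $q:=Q_1^1(a|\cdot)$ and $\tilde q:=Q_1^0(b|\cdot)$. Their levels in the other model are
$$a^0(z):=F_1^0(q(z)|z),\qquad b^1(z):=F_1^1(\tilde q(z)|z).$$

Take $\sigma=r/10$ and $z\in\mathcal Z\cap B(z_0,\sigma^{1/s})$, so that $|F_1^j(x|z)-w^j|\le r/10$. The interval between $x$ and $q(z)$ has mass at most $2.1r$ in $M^1$. By Lemma 10, it has mass at most $3r$ in $M^0$. Likewise, the interval between $x$ and $\tilde q(z)$ has mass at most $0.6r$ in $M^0$, hence at most $0.9r$ in $M^1$. Thus
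$$|a^0(z)-w^0|\le4r,\qquad|b^1(z)-w^1|\le r. \tag{9}$$

Apply Lemma 11 to $q$, $\tilde q$ and $q_2=Q_2^0(v|\cdot)$. Uniformly in $v$,
$$\mathbb A_{z_0,\sigma}\big[C^1(a,v+t_2)-C^1(b^1,v+t_2)\big]=\mathbb A_{z_0,\sigma}\big[C^0(a^0,v)-C^0(b,v)\big]+O(\varepsilon L).$$
For $v=1$, this reads $\mathbb A_{z_0,\sigma}[a-b^1]=\mathbb A_{z_0,\sigma}[a^0-b]+O(\varepsilon L)$. Moreover, by (6), replacing $v+t_2$ by $v$ changes the left-hand side by $O(\varepsilon)$ in $\mathbb H$. Consequently,
$$\mathbb A_{z_0,\sigma}[\psi^1(a)-\psi^1(b^1)]=\mathbb A_{z_0,\sigma}[\psi^0(a^0)-\psi^0(b)]+O(\varepsilon L).$$
By (9), every term on the left is at least $d^1(w^1,2r)-d^1(w^1,r)$. Every term on the right is at most $d^0(w^0,4r)-d^0(w^0,r/2)$. This proves (8).

Now sum (8) over those radii $r/2,r/4,\dots$ that are at least $K\varepsilon$. There are $O(L)$ of them. The left-hand sides add up to $d^1(w^1,r)-O(\varepsilon)$. On the right, each dyadic increment of $d^0(w^0,\cdot)$ below the radius $2r$ is counted at most three times. $\square$

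We can now prove the proposition. First, every point of $J(u)$ is within $O(\varepsilon)$ of some value $u+t_1(u,z)$, $z\in\mathcal Z$. Otherwise these values would have a gap longer than a large multiple of $\varepsilon$. By (5), $\mathcal Z$ would split into two nonempty sets at distance at least $\varepsilon^{1/s}$ from each other, which contradicts its connectedness.

Let $\Theta$ be the largest distance between $G^1$ and its chord over $J(u)$, attained at $y$. We may assume $\Theta>0$. Take for $e$ the direction of this deviation at $y$, and for $g$ the inner product of $e$ with the slope of the chord. Then $y$ maximizes $\psi^1$ on $J(u)$, and $\psi^1$ equals $\psi^1(y)-\Theta$ at both endpoints. Let $r\lesssim\delta$ be the distance from $y$ to the nearer endpoint, so that $d^1(y,r)=0$.

Choose $z$ with $u+t_1(u,z)=y+O(\varepsilon)$. Apply Lemma 12 at $z_0=z$ and $x=Q_1^0(u|z)$, with the models exchanged. This gives
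$$d^0(u,r/2)\le3\,d^1(u+t_1(u,z),r)+O(\eta)\lesssim\eta .$$
Next apply Lemma 12 at an arbitrary $z'\in\mathcal Z$, with $x=Q_1^0(u|z')$. This gives $d^1(u+t_1(u,z'),r/4)\lesssim\eta$. By the first step, $d^1(y',r/4)\lesssim\eta$ for every $y'\in J(u)$.

Finally, go from the nearer endpoint to $y$ in four steps of length $r/4$. Each step increases $\psi^1$ by at most $O(\eta)$, so $\Theta\lesssim\eta$. $\square$

### A.3 Proof of Theorem 3

On the event of Lemma 9, every model close enough to the true one is compatible. Hence Algorithm 1 does not fail. Let $M^0=\hat M$, and let $M^1$ be the true model.

Lemma 10 gives $|C^1(u+t_1,v+t_2)-C^0(u,v)|\lesssim\delta$. Since $|t_k|\lesssim\delta$ and copulas are Lipschitz, (i) follows.

For (ii), Lemma 11 gives
$$C^0(u,v)=\mathbb A[C^1(u+t_1,v+t_2)]+O(\varepsilon L),\qquad\mathbb A[t_k]=O(\varepsilon L).$$
Affine maps commute with averages. By Proposition 4, for every $u$,
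$$\mathbb A[G^1(u+t_1)]=G^1(u+\mathbb A[t_1])+O(\eta)=G^1(u)+O(\eta)\quad\text{in }\mathbb H .$$
The same holds for the second coordinate. Averaging (7) over the design points therefore yields $C^0=C^1+O(\eta)$ in $L^2([0,1]^2)$. $\square$

## B. Proof of Theorem 5

We work on the event of Lemma 9 for the first half of the sample. Under a simplified model, Algorithm 1 does not fail. Under any other model, a failure leads to the correct decision. We may thus assume that it returns a model $M^0=\hat M$. Let $M^1$ be the true model, which is compatible but not necessarily simplified.

As in Section A.3, Lemma 10 gives $\|C_z^1-C^0\|_\infty\lesssim\delta$ on $\mathcal Z$. Hence $D\lesssim\delta\le L^{2/3}n^{-s/(2s+p)}$. This proves (ii).

For (i), condition on the first half of the sample. The mean of $\Psi_i$ given $Z_i=z$ is
$$m_z(u,v):=C^1_z(u+t_1,v+t_2)-C^0(u,v)-g_1(u,v)t_1-g_2(u,v)t_2 .$$
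By (7), for $z\in\mathcal Z$,
$$m_z=W_z+e_{1,z}+e_{2,z}+O(\varepsilon)\quad\text{in }L^2([0,1]^2), \tag{10}$$
where
$$W_z:=(C_z^1-C^0)(u+t_1,v+t_2),\qquad e_{1,z}:=C^0(u+t_1,v)-C^0(u,v)-g_1(u,v)t_1,$$
and $e_{2,z}$ is defined symmetrically.

Interpolate the nondecreasing map $u\mapsto u+t_k(u,z)$ linearly, on a grid whose mesh is a large multiple of $\varepsilon$. By (4), the interpolant is a bijection of $[0,1]$ with slopes in $[1/2,2]$. It is within $O(\varepsilon)$ of the original map. Since $C_z^1-C^0$ is Lipschitz, a change of variables gives
$$\|W_z\|+\varepsilon\asymp\|C_z^1-C^0\|+\varepsilon. \tag{11}$$

### B.1 Behavior of $m_z$ under the simplifying assumption

**Lemma 13.** *If $M^1$ is simplified and $\mathcal Z$ is connected, then $\sup_{z\in\mathcal Z}\|m_z\|\lesssim\lambda$.*

*Proof.* By (11) and Section A.3, $\|W_z\|\lesssim\eta$. By symmetry, it remains to bound $\|e_{1,z}(u,\cdot)\|_{\mathbb H}$ uniformly in $u$ and $z$.

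We claim that $G^0$ is $O(\eta)$-flat between $u$ and $y:=u+t_1(u,z)$, for all $u$ and $z\in\mathcal Z$. By Proposition 4 with the models exchanged, $G^0$ is $O(\eta)$-flat on the interval spanned by the values $F_1^0(Q_1^1(y|z')|z')$, $z'\in\mathcal Z$. The interval between $Q_1^1(y|z)$ and $Q_1^0(u|z)$ has mass zero in $M^1$. By Lemma 10, the value at $z'=z$ is therefore $u+O(\varepsilon)$. By Lemma 11, the average of the values over the design points is $y+O(\varepsilon L)$. Since $G^0$ is Lipschitz, the claim follows.

Put $t:=t_1(u,z)$. If $|t|\le\lambda$, then $|e_{1,z}|\le2\lambda$. Assume $|t|>\lambda$. By (4), $t_1(u',z)/t\ge1/2$ for every $u'\in[0,1]$ with $|u'-u|\le5|t|$. Since $t_1$ vanishes at $0$ and $1$, the interval $[u-5|t|,u+5|t|]$ lies inside $(0,1)$.

By the claim, $G^0$ is $O(\eta)$-flat between $u'$ and $u'+t/2$ for each $u'=u+it/4$, $|i|\le20$. Consecutive intervals overlap on half of their length. Their affine approximations therefore differ by $O(\eta)$ within distance $O(|t|)$ of $u$. So $G^0$ is $O(\eta)$-flat on $[u-4|t|,u+4|t|]$.

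As $\eta=o(\lambda)$, the dyadic interval containing $u$ with length in $[|t|,2|t|)$ is good. The maximal good interval $I$ containing $u$ thus satisfies $|I|\ge|t|$, and $u+t\in3I$. The slope $g_1(u,\cdot)$ is within $2\lambda/|I|$ of the slope of the affine approximation of $G^0$ on $3I\cap[0,1]$. Hence $\|e_{1,z}(u,\cdot)\|_{\mathbb H}\le4\lambda$. $\square$

### B.2 Behavior of $m_z$ under an arbitrary model

**Lemma 14.** *We have $D^2\lesssim L\int\|m_z\|^2\,d(\mu+\mu_n)(z)+\lambda^2$.*

*Proof.* Note that $D^2\le\int\|C_z^1-C^0\|^2d\mu(z)$. By (10), (11) and symmetry, it suffices to prove
$$\int\|e_{1,z}\|^2d\mu(z)\lesssim L\int\|m_z\|^2d\mu_n(z)+\lambda^2. \tag{12}$$
The map $u\mapsto\int_0^ug_1(u',\cdot)\,du'$ interpolates $G^0$ linearly on the maximal good intervals. It is therefore within $2\lambda$ of $G^0$ in $\mathbb H$. Thus, with $t=t_1(u,z)$, the function $e_{1,z}(u,\cdot)$ is within $4\lambda$ in $\mathbb H$ of
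$$\tilde e_z(u,v):=\int_u^{u+t}\{g_1(u',v)-g_1(u,v)\}\,du' .$$
If $|t|\le\lambda$, then $|\tilde e_z|\le\lambda$. Otherwise choose $\sigma\in\Sigma:=\{2^i\varepsilon:i\ge0\}\cap[0,1]$ with $c|t|/2<\sigma\le c|t|$. If the constant $c$ is small enough, (5) gives $|\mathbb A_{z,\sigma}[t_1(u,\cdot)]|\ge|t|/2$.

Let $u'$ lie between $u$ and $u+t$. Apply Lemma 11 to the surfaces $Q_1^0(u|\cdot)$ and $Q_1^0(u'|\cdot)$, once with $q_2=Q_2^0(v|\cdot)$ and once with $q_2=+\infty$. Since $g_1$ and $g_2$ do not depend on $z$, we get
$$\begin{aligned}\mathbb A_{z,\sigma}[m_\cdot(u,v)-m_\cdot(u',v)]={}&\{g_1(u',v)-g_1(u,v)\}\,\mathbb A_{z,\sigma}[t_1(u,\cdot)]\\&+\{g_2(u',v)-g_2(u,v)\}\,\mathbb A_{z,\sigma}[t_2(v,\cdot)]+O(\varepsilon L).\end{aligned}$$
Let $b\lesssim\delta$ be an upper bound for $|t_1|$, and let $\mathrm{osc}(u,v)$ be the oscillation of $g_2(\cdot,v)$ on $[u-b,u+b]\cap[0,1]$. Because $\hat C$ is a copula, $g_2(\cdot,v)$ is nondecreasing with values in $[0,1]$. Hence $\|\mathrm{osc}\|^2\le2b$, and $\delta\|\mathrm{osc}\|\lesssim\varepsilon$. The last display yields
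$$|t|\,|g_1(u',v)-g_1(u,v)|\lesssim\mathbb A_{z,\sigma}\big[|m_\cdot(u,v)|+|m_\cdot(u',v)|\big]+\delta\,\mathrm{osc}(u,v)+\varepsilon L .$$
Average over $u'$, take squares, and bound the chosen scale by the sum over all scales. In all cases,
$$\tilde e_z(u,v)^2\lesssim\sum_{\sigma\in\Sigma}\mathbb A_{z,\sigma}\Big[m_\cdot(u,v)^2+\frac1\sigma\int_{|u'-u|\le2\sigma/c}m_\cdot(u',v)^2\,du'\Big]+\delta^2\mathrm{osc}(u,v)^2+\lambda^2 .$$
Integrating over $(u,v)$ gives $\|e_{1,z}\|^2\lesssim\sum_{\sigma\in\Sigma}\mathbb A_{z,\sigma}[\|m_\cdot\|^2]+\lambda^2$.

By Assumption 1.2 and Lemma 9, $\int\mathbb A_{z,\sigma}[f]\,d\mu(z)\lesssim\int f\,d\mu_n$ for every $f\ge0$. As $\Sigma$ has $O(L)$ elements, (12) follows. $\square$

### B.3 Level and power

Given the first half of the sample, $T_n$ is a U-statistic with mean
$$S:=h^{-p}\sum_V\Big\|\int_Vm_z\,d\mu(z)\Big\|^2 .$$
We have $|\Psi_i|\le3$ and $\mu(V)\lesssim h^p$. The kernel of $T_n$ thus has second moment $O(h^{-p})$, and its first projection has second moment $O(S)$. Since $h\ge n^{-2/(4s+p)}$,
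$$\operatorname{Var}(T_n)\lesssim S/n+n^{-2}h^{-p}\le Sh^{2s}+h^{4s}. \tag{13}$$

Under the simplifying assumption, Lemma 13 gives $S\lesssim\lambda^2\le h^{2s}L^6$. By (13) and Chebyshev's inequality, the rejection probability tends to zero uniformly.

For the power, (5) shows that $\|m_z-m_{z'}\|\lesssim h^s$ when $z,z'\in\mathcal Z$ are at distance $O(h)$. Let $V$ be a cube that meets $\mathcal Z$. Then $(\mu+\mu_n)(V)\lesssim h^p$. By Assumption 1.2, some cube $V'$ within distance $h$ of $V$ satisfies $\mu(V')\gtrsim h^p$. On $V\cap\mathcal Z$, the function $m_z$ is within $O(h^s)$ of its $\mu$-average over $V'$. Each $V'$ is used a bounded number of times, so
$$\int\|m_z\|^2\,d(\mu+\mu_n)(z)\lesssim S+h^{2s}.$$
By Lemma 14, $D^2\lesssim LS+L^6h^{2s}$. Since $h^s\lesssim L\rho_n$, the condition $D\ge L^6\rho_n$ forces $S\gtrsim L^9h^{2s}$. By (13), the rejection probability then tends to one uniformly. $\square$

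## C. Proof of Theorem 6

We construct pairs of mixtures whose total variation distance tends to zero. The statements then follow from Le Cam's two-point argument. Hiding an oscillation under Gaussian noise is classical in deconvolution (Fan, 1991). Splitting a sparse design into small clusters was used by Shen et al. (2020) for variance estimation.

### C.1 A family of copulas with a hidden phase

In this appendix, $h$ is a new bandwidth. It is polynomially small in $n$, and $1/h$ is an integer. Put
$$\Xi:=\frac{h^s}{16p},\qquad\beta:=\frac{\Xi}{L^2},\qquad\omega:=\frac{L^3}{\beta},\qquad k:=\lceil200L\rceil,\qquad A(u):=\{4u(1-u)\}^k .$$
For a phase $\phi\in\mathbb R$, define
$$w_\phi(u):=\frac{A(u)\sin(\omega u+\phi)}{4\omega},\qquad C^{[\phi]}(u,v):=uv+w_\phi(u)\min(v,1-v).$$
We have $|w_\phi'|\le1/2$ on $[0,1]$, so $C^{[\phi]}$ is a copula. Outside $[1/4,3/4]$, we have $|w'_\phi|\le n^{-50}$. Since $A\gtrsim1$ within distance $k^{-1/2}$ of $1/2$,
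$$\|C^{[0]}-C^{[\pi]}\|\gtrsim\omega^{-1}k^{-1/4}\asymp h^sL^{-21/4}. \tag{14}$$

Let $\phi:\mathcal Z\to[0,\pi]$ be $O(1/h)$-Lipschitz. It extends to the cube with the same properties. Then $C_z:=C^{[\phi(z)]}$ satisfies Assumption 1.1, because $1/\omega=o(h^s)$. If $\phi$ takes each of the values $0$ and $\pi$ with $\mu$-probability at least $1/4$, then $D$ also satisfies the lower bound (14).

We always take $F_2(\cdot|z)$ uniform on $[0,1]$. Then $X_2$ is informative only through the *label* $b:=\operatorname{sign}(1/2-X_2)$, and
$$\mathbb E[b\,|\,X_1,Z]=w'_{\phi(Z)}(F_1(X_1|Z)).$$
Write $w'_\phi(x+y)=\gamma(x,y,\omega y+\phi)$, where
$$\gamma(x,y,\theta):=\tfrac14\big\{A(x+y)\cos(\omega x+\theta)+\omega^{-1}A'(x+y)\sin(\omega x+\theta)\big\}.$$
For $x\in[0,1]$, the coefficients of the polynomial $y\mapsto A(x+y)$ are dominated by those of $(1+2y)^{2k}$, hence by those of $e^{4ky}$. So, for real $\theta$ and complex $y$,
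$$|\gamma(x,0,\theta)|\le\tfrac12,\qquad|\gamma(x,y,\theta)-\gamma(x,0,\theta)|\le\tfrac12(e^{4k|y|}-1). \tag{15}$$

**Lemma 15.** *Let $N\le n$. For $j\le N$, let $f_j(\cdot;y,\theta)$ be a function with integral one on some measure space. Assume that it is a polynomial in $y\in\mathbb C$ and a trigonometric polynomial of degree at most one in $\theta\in\mathbb R$. Assume also that $f_j(\cdot;0,\theta)>0$ and*
$$|f_j(\cdot;y,\theta)-f_j(\cdot;0,\theta)|\le(e^{4k|y|}-1)\,f_j(\cdot;0,\theta).$$
*Let $Y$ be an $\mathcal N(0,\beta_0^2)$ variable, conditioned to lie in a set that contains $[-\beta_0L,\beta_0L]$. If $Nk^2\beta_0^2=o(1)$ and $\omega\beta_0\ge L^2$, then the functions*
$$\mathbb E\Big[\bigotimes_{j\le N}f_j(\cdot;Y,\omega Y+\phi)\Big],\qquad\phi\in\mathbb R,$$
*are at $L^1$ distance $O(n^{-5})$ from one another.*

*Proof.* Write $f_j^0:=f_j(\cdot;0,\theta)$. By the Cauchy–Schwarz inequality,
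$$\|f_j\|_1^2\le\int\frac{|f_j|^2}{f_j^0}=1+\int\frac{|f_j-f_j^0|^2}{f_j^0}\le1+(e^{4k|y|}-1)^2\le e^{O(k^2|y|^2)} .$$
The product therefore has $L^1$ norm at most $\exp\{|y|^2/(4\beta_0^2)\}$. Expand it as $\sum_{|\nu|\le N}\Pi_\nu(y)e^{i\nu\theta}$. Each $\Pi_\nu$ is a polynomial in $y$. As a Fourier coefficient, it satisfies the same $L^1$ bound.

Removing the conditioning on $Y$ thus changes the expectation by $O(e^{-L^2/4})$ in $L^1$. For $\nu\ne0$, move the line of integration in the Gaussian integral of $\Pi_\nu(y)e^{i\nu\omega y}$ to $\operatorname{Im}y=\beta_0\operatorname{sign}\nu$. On this line, $|e^{i\nu\omega y}|\le e^{-\omega\beta_0}$, while the bounds on the other factors change only by a constant. The integral is then $O(e^{-L^2})$ in $L^1$. The remaining term, $\nu=0$, does not depend on $\phi$. $\square$

Below, the coefficients $\xi_a$ are independent $\mathcal N(0,\beta^2)$ variables conditioned on $|\xi_a|\le\Xi$.

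### C.2 Proof of (i)

Choose $h$ with $nh^{p+s}\asymp L^{-4}$, and put $\ell:=1/\lfloor h^{-s}\rfloor$. Consider the grid of $[0,1]\times[0,1]^p$ with mesh $\ell$ in $x$ and mesh $h$ in $z$. Let $\chi_a$ be the multilinear hat functions of its nodes, omitting the nodes with $x\in\{0,1\}$. Set
$$F_1(x|z):=x+\sum_a\xi_a\chi_a(x,z),\qquad0\le x\le1 .$$
This margin satisfies Assumption 1.1, and its density lies in $[7/8,9/8]$. Let $\mathbb P_\phi$ be the resulting mixture law of the sample. The argument below is valid for every regular design.

Each point $(X_{i,1},Z_i)$ involves the at most $2^{p+1}$ nodes of its grid cell. Link two observations if they involve a common node, and call the connected components *clusters*. Given $\xi$, an observation is linked to a given point with probability $O(\ell h^p)$. By counting spanning trees, the probability that some cluster has at least $j$ points is at most
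$$\binom nj\,j^{j-2}\,\{O(\ell h^p)\}^{j-1}\le n\,\{O(L^{-4})\}^{j-1}.$$
So, with probability tending to one, all clusters have at most $L$ points. With probability tending to one, we also have $|\xi_a|\le\Xi/4$ for all $a$.

For each cluster, let $Y$ be the mean of the coefficients that it involves, and put $\zeta_a:=\xi_a-Y$. Condition on all the $(X_{i,1},Z_i)$ and all the $\zeta_a$. The law of these variables does not depend on $\phi$. We may assume that the clusters have at most $L$ points and that all $|\zeta_a|\le\Xi/2$. The prior and the likelihood $\prod_i\partial_xF_1(X_{i,1}|Z_i)$ both factorize over clusters. Hence the label vectors of different clusters are conditionally independent.

Consider a cluster whose points all satisfy $\ell<X_{i,1}<1-\ell$. Near these points, the hat functions involved sum to one. So $F_1(X_{i,1}|Z_i)=u_i+Y$, where $u_i\in[0,1]$ is fixed by the conditioning. Moreover, $\partial_xF_1(X_{i,1}|Z_i)$ does not depend on $Y$. Let $N'\lesssim L$ be the number of nodes of the cluster. The conditional law of $Y$ is then $\mathcal N(0,\beta^2/N')$, restricted to a set that contains $[-\Xi/2,\Xi/2]$.

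By (15), Lemma 15 applies with $\beta_0=\beta/\sqrt{N'}$ and
$$f_i(b;y,\theta)=\tfrac12\{1+b\gamma(u_i,y,\theta)\},\qquad b=\pm1.$$
If all points of the cluster have the same phase, the law of its labels therefore depends on that phase by at most $O(n^{-5})$ in total variation.

Every other cluster lies within $O(L\ell)$ of $x=0$ or $x=1$. Its labels are fair signs up to $n^{-50}$, whatever the phases. We have proved the following statement.

$(\ast)$ *If each cluster is given a constant phase, possibly depending on the $(X_{i,1},Z_i)$, then the law of the sample is within $o(1)$ of $\mathbb P_0$ in total variation.*

In particular, $\mathbb P_\pi$ is within $o(1)$ of $\mathbb P_0$. Since $h^s\gtrsim L^{-2}n^{-s/(s+p)}$, part (i) follows from (14). $\square$

### C.3 Proof of (ii)

It suffices to treat separately the two terms in $\rho_n$.

*The term $n^{-s/(s+p)}$.* Keep the margins and the bandwidth of Section C.2, and put $\phi_0(x):=\pi\min\{1,(3x-1)_+\}$. If $p=1$, take the uniform design and $\phi=\phi_0$.

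If $p\ge2$, let $\mu$ be uniform on the union of two blocks and a corridor. The blocks are $\{z_1\le\frac12-4h\}$ and $\{z_1\ge\frac12+4h\}$. The corridor consists of the points with $z_3,\dots,z_p\le h$ and
$$(z_1,z_2)\in\big([\tfrac12-4h,\tfrac12]\times[0,h]\big)\cup\big([\tfrac12-h,\tfrac12+h]\times[0,1]\big)\cup\big([\tfrac12,\tfrac12+4h]\times[1-h,1]\big).$$
This support is connected. Each of its points lies in a box contained in $\mathcal Z$ whose sides are at least $h$, and is within $4h$ of a block. Hence the design is regular. Put $\phi=0$ on the first block, $\phi=\pi$ on the second, and $\phi(z)=\phi_0(z_2)$ on the corridor.

In both cases, $|\phi(z)-\phi(z')|\le3\pi|z-z'|$ for all $z,z'\in\mathcal Z$ with $|z-z'|\le2h$. In particular, $\phi$ is $O(1/h)$-Lipschitz on $\mathcal Z$. By (14), every model in the mixture $\mathbb P_\phi$ satisfies $D\ge L^{-8}n^{-s/(s+p)}$.

Linked observations are within $2h$ of each other in $z$. So $\phi$ varies by $O(Lh)$ on a cluster with at most $L$ points. Let $N_*$ be the number of observations in clusters on which $\phi$ is not constant. For $p\ge2$, such a cluster meets the middle third of the corridor and therefore lies in the corridor. Thus $N_*=O_{\mathbb P}(nh^{p-1})$, and this is trivially true for $p=1$.

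In each cluster, replace all the phases by that of its first point. Given $\xi$ and the $(X_{i,1},Z_i)$, the labels are independent, with probabilities in $[1/4,3/4]$. The conditional Kullback–Leibler divergence caused by this replacement is
$$O(L^2h^2N_*)=O_{\mathbb P}(L^2nh^{p+1})=O_{\mathbb P}(L^{-2}),$$
because $s\le1$. By Pinsker's inequality and $(\ast)$, $\mathbb P_\phi$ is within $o(1)$ of $\mathbb P_0$, which is a mixture of simplified models.

For Remark 7, take instead the uniform design with $p\ge2$, the phase $\phi(z)=\phi_0(z_1)$, and $n^2h^{p+s+2}\asymp L^{-4}$. Then $nh^{p+s}=o(L^{-4})$, so $(\ast)$ still holds. Moreover, $N_*$ is at most the number of non-isolated observations, which is $O_{\mathbb P}(n^2h^{p+s})$. The divergence is again $O_{\mathbb P}(L^{-2})$.

*The term $n^{-2s/(4s+p)}$.* This is Ingster's argument. Take the uniform design, uniform margins and
$$C_z(u,v)=uv+\min(u,1-u)\min(v,1-v)\;h^s\sum_a\epsilon_a\,\varphi\big((z-z_a)/h\big).$$
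Here the $z_a$ are the lower corners of the cubes of side $h$, and the $\epsilon_a$ are independent fair signs. The function $\varphi\ne0$ is smooth, is supported in $(0,1)^p$, and has integral zero. It is small enough for Assumption 1.1 to hold. Then $D\asymp h^s$.

With $c:=\int\varphi^2$, the chi-square divergence between this mixture and the independence model satisfies
$$1+\chi^2=\mathbb E\Big(1+ch^{2s+p}\sum_a\epsilon_a\Big)^n\le\exp\big(c^2n^2h^{4s+p}/2\big).$$
It tends to zero for $h\asymp(nL)^{-2/(4s+p)}$. $\square$

### C.4 Proof of (iii)

Take $h\asymp n^{-1/(2s+p)}$. Divide $[0,1]^p$ into cubes of side $h$, and let $\mu$ be uniform on the union of the concentric cubes $V_a$ of side $h/2$. This design is regular. On $V_a$, use a constant phase $\phi_a\in\{0,\pi\}$ and the margin
$$F_1(x|z)=x+\xi_a\chi(x),\qquad\chi(x):=\min\{1,8x,8(1-x)\}.$$
Extend $z\mapsto\xi_a$ to a $(4\Xi/h)$-Lipschitz function on $[0,1]^p$, with values in $[-\Xi,\Xi]$. Then Assumption 1.1 holds.

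Condition on the design. With probability tending to one, every $V_a$ contains $N\le2nh^p\lesssim h^{-2s}$ observations, so that $Nk^2\beta^2\lesssim L^{-2}$. The observations in different cubes are independent. Given $\xi_a=y$, the density of $(X_1,b)$ in $V_a$ is within $O(n^{-50})$ of $f(\cdot;y,\omega y+\phi_a)$, where
$$f(x,b;y,\theta):=\tfrac12\big\{1+y\chi'(x)+b\,\mathbf 1_{[1/8,7/8]}(x)\,\gamma(x,y,\theta)\big\}.$$
This function has integral one. By (15), it satisfies the assumptions of Lemma 15, with $\beta_0=\beta$. Summing over the at most $n$ cubes, the mixture laws of the sample for any two choices of $(\phi_a)$ are within $o(1)$ of each other.

For estimation, compare $\phi_a\equiv0$ with $\phi_a\equiv\pi$. For testing, compare $\phi_a\equiv0$ with a choice in which about half of the $\phi_a$ equal $\pi$. By (14), the separation is at least of order $L^{-21/4}n^{-s/(2s+p)}$ in both cases. $\square$
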